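\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\cL{\mathcal{L}}

\title{Combining the theorems of Tur\'an and de Bruijn--Erd\H os by counting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s\ge2$ be fixed and let $n$ be large. Consider $m$ subsets of an $n$-set, each of size at most $(n-1)/(s-1)$ and any two sharing at most one point, such that among any $s$ points some two lie in a common subset. Chakravarty and Mubayi proved that $m\ge (n-1)/(s-1)+s-1$. We give a short proof of their theorem by counting triangles in two ways. We also show that for every $s\ge3$ the bound fails when $n=\binom{2s-1}{2}$, so the assumption that $n$ is large cannot be dropped.
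\end{abstract}

\section{Introduction}

A family of subsets of a finite set $X$, called lines, is a linear space if each line has at least two points and each pair of points lies on exactly one line. The theorem of de Bruijn and Erd\H os~\cite{dBE} says that a linear space in which $X$ is not a line has at least $|X|$ lines. Tur\'an's theorem~\cite{Turan}, in complementary form, says that a graph with $p$ vertices and no independent set of size $r+1$ has at least $p^2/(2r)-p/2$ edges. Chakravarty and Mubayi~\cite{CM} brought these two settings together through the following notion.

\begin{definition}
A family $\cL$ of subsets of $X$, called lines, is an $s$-cover of $X$ if distinct lines share at most one point and, among any $s$ points of $X$, some two lie on a common line.
\end{definition}

An earlier result of Seymour~\cite{Seymour}, stated in dual form, shows that an $s$-cover of $n$ points has at least $n/(s-1)$ lines provided that every point is on at least two lines. Some proviso is needed, since any partition of $X$ into $s-1$ lines is an $s$-cover. In~\cite{CM} partitions are excluded by requiring every line to have at most $t=(n-1)/(s-1)$ points.

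When $t$ is a large integer, there is an example in the plane that meets this requirement with $t+s-1$ lines. Put $t$ points on each of $s-1$ parallel lines, take one more point off these lines, and join it to each of the $t$ points of the first line. The main result of~\cite{CM} is that no example has fewer lines.

\begin{theorem}[Chakravarty and Mubayi]\label{main}
Let $s\ge2$ and let $n$ be sufficiently large in terms of $s$. Every $s$-cover of an $n$-set whose lines have at most $(n-1)/(s-1)$ points has at least
$$\frac{n-1}{s-1}+s-1$$
lines. This bound is attained when $s-1$ divides $n-1$. For the other values of $n$ it is attained up to a factor $1+o(1)$ as $n\to\infty$.
\end{theorem}

Together with the example above, this gives the geometric form of the result.

\begin{corollary}[\cite{CM}]
Let $s\ge2$ and let $n$ be sufficiently large in terms of $s$. Given $n$ points and $m$ lines in the plane, suppose that each line contains at most $(n-1)/(s-1)$ of the points, and that among any $s$ of the points some two are on one of the lines. Then $m\ge(n-1)/(s-1)+s-1$, and equality is possible when $s-1$ divides $n-1$.
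\end{corollary}

The proof in~\cite{CM} is an induction on $s$ with a strengthened hypothesis. It treats five ranges for the size of the largest line, several with subcases, and uses a hierarchy of constants, the equality case of the de Bruijn--Erd\H os theorem and an iterative procedure. In this paper we replace all of this by one double count. A triangle is determined by its three sides, so $m$ lines form at most $m^3$ ordered triangles. On the other hand, a set of points without large independent subsets spans many triangles. Comparing the two estimates shows that a cover with few lines has $s-2$ or $s-1$ lines of nearly full size, and each of these two possibilities is settled in a paragraph. The lower bound uses no outside results except the two inequalities in our first paragraph.

Several ingredients have precedents. Part 1 of our Lemma~\ref{bounds} is a variant of the count of transversals in \cite[Lemma 1.3]{CM}. Applying Tur\'an's theorem inside the neighborhood of a point, and the de Bruijn--Erd\H os theorem to the points off the long lines, are also ideas from~\cite{CM}, and our constructions are variants of the ones there. Minimizing the number of triangles under a bound on the independence number is a problem of Erd\H os (see~\cite{DHMNS}), for which we need only a crude estimate. The related fact that line graphs of linear hypergraphs are often locally sparse is used in the proof of the Erd\H os--Faber--Lov\'asz conjecture for large $n$~\cite{KKKMO}.

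Chakravarty and Mubayi asked for a proof of the bound for small $n$. In general there is none. Take $2s-1$ lines in general position in the plane and their $n=\binom{2s-1}{2}$ points of intersection. Each point is on two lines, so among any $s$ points some two share a line. Each line has $2s-2$ points, while $t=2s-1-1/(s-1)\ge 2s-2$. For $s\ge3$ the number of lines, $2s-1$, is less than $t+s-1$. Thus the threshold for $n$ in Theorem~\ref{main} is at least quadratic in $s$. We do not determine its true order.

\section{Proof of Theorem~\ref{main}}

The induction in~\cite{CM} carries the following additional statement. We do not need it, but it will drop out of the proof.

\begin{theorem}[\cite{CM}]\label{strong}
In Theorem~\ref{main}, the lower bound is strict if $s\ge3$ and all lines have at most $(n-1)/(s-1)-1$ points.
\end{theorem}

\subsection{Notation and Lemmas}
Let $\cL$ be an $s$-cover of an $n$-set $X$, and put
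$$k=s-1,\qquad t=\frac{n-1}{k},\qquad m=|\cL|.$$
The degree $d(x)$ of a point $x$ is the number of lines through it, and $\Delta$ is the maximum degree. Two points are \emph{joined} if they are equal or lie on a common line. A set is \emph{independent} if no two distinct points of it are joined, so $X$ has no independent set of size $k+1$. For $Y\subseteq X$, let $T(Y)$ be the number of ordered triples of pairwise joined points of $Y$, with repetitions allowed. Finally, set
$$c_r=\bigl(\sqrt1+\sqrt2+\dots+\sqrt r\,\bigr)^2,$$
and note that $c_1=1$, while $c_r<r^3$ for $r\ge2$.

\begin{lemma}\label{bounds}
Let $Y\subseteq X$.
\begin{enumerate}
\item Let $L_1,\dots,L_j$ be distinct lines, where $1\le j\le k+1$, and let $J$ be an independent set of $k+1-j$ points outside their union. Then
$$\min_i|L_i|\le\sum_{x\in J}d(x)+k+k\sqrt m.$$
\item If $r\ge1$ and $Y$ has no independent subset of size $r+1$, then $T(Y)\ge|Y|^3/c_r$.
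\item If each line has at most $a$ points in $Y$, then $T(Y)\le m^3-\Delta^3+(a+3)n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Obtain $B_i$ from $L_i$ by deleting the points that lie on one of the other $j-1$ lines or on a line through a point of $J$. Each such line removes at most one point. So if the inequality fails, then $|B_i|>k\sqrt m$ for every $i$. For $i\ne h$, a line meeting both $B_i$ and $B_h$ is neither $L_i$ nor $L_h$, and hence has just one point in each of these disjoint sets. Choose $y_i\in B_i$ uniformly and independently at random. Then $y_i$ and $y_h$ are joined with probability at most $m/(|B_i||B_h|)<1/k^2$. Since $\binom j2\le k^2$, some choice makes $J\cup\{y_1,\dots,y_j\}$ an independent set of size $k+1$, a contradiction.

\medskip
2. For $r=1$ every triple is counted. Let $r\ge2$ and $Y\neq\emptyset$, and use induction on $r$. Choose $v\in Y$ joined to as few points of $Y$ as possible, let $P$ be the set of these points, and let $Q=Y\setminus P$. Each $x\in P$ is joined to at least $|P|$ points of $Y$, and by Tur\'an's theorem these contain at least $|P|^2/r$ ordered pairs of joined points (equal pairs included). So at least $|P|^3/r$ of the triples begin with a point of $P$. The set $Q$ has no independent subset of size $r$, since $v$ could be added to it. Therefore
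$$T(Y)\ge\frac{|P|^3}{r}+\frac{|Q|^3}{c_{r-1}}\ge\frac{(|P|+|Q|)^3}{(\sqrt r+\sqrt{c_{r-1}}\,)^2}=\frac{|Y|^3}{c_r},$$
where the second inequality is H\"older's.

\medskip
3. At most $3n^2$ triples have a repeated point, and at most $an^2$ consist of three distinct points of one line. For any other triple $(x,y,z)$ counted by $T(Y)$, the lines $xy,yz,zx$ are distinct. Their pairwise intersections are $y,z,x$, so they determine the triple and have no common point. There are $m^3$ ordered triples of lines, and at least $\Delta^3$ of them do have a common point.
\end{proof}

\noindent{\bf Proof of Lower Bound for Theorem~\ref{main}.}
For $k=1$ this is the de Bruijn--Erd\H os theorem, so let $k\ge2$. We may assume that $m\le t+k$. In the asymptotic notation below, $k$ is fixed and $n=kt+1$ tends to infinity, and all estimates are uniform in $\cL$.

Call a line \emph{long} if it has more than $n^{3/4}$ points, and let $L_1,\dots,L_j$ be the long lines. Lemma~\ref{bounds}.1 with $J=\emptyset$ shows that there cannot be $k+1$ long lines, so $r:=k-j\ge0$. Set
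$$R=X\setminus(L_1\cup\dots\cup L_j),\qquad Y=\{x\in R: d(x)\le n^{2/3}\}.$$
Since lines have at most $t$ points,
\begin{equation}\label{sizeR}
|R|\ge n-jt=rt+1.
\end{equation}
Two lines meet at most once, so $\sum_x\binom{d(x)}2\le\binom m2$, and therefore $|R\setminus Y|=O(n^{2/3})=o(t)$. Moreover, $Y$ has no independent subset of size $r+1$. For $j=0$ this is the definition of an $s$-cover. For $j\ge1$, such a subset would give a long line of size $O(n^{2/3})$ by Lemma~\ref{bounds}.1.

If $r=0$, this means that $Y$ is empty. If $r\ge1$, then parts 2 and 3 of Lemma~\ref{bounds}, with $a=n^{3/4}$, give
\begin{equation}\label{key}
\frac{|Y|^3}{c_r}+\Delta^3\le t^3+o(t^3).
\end{equation}
By (\ref{sizeR}) we have $|Y|\ge rt-o(t)$. As $c_r<r^3$ for $r\ge2$, inequality (\ref{key}) forces $r=1$, and then it forces $|Y|=t+o(t)$ and $\Delta=o(t)$.

Thus $r\in\{0,1\}$, and in both cases $|R|=rt+o(t)$. The $j\ge1$ long lines cover the other $jt-o(t)$ points and have at most $t$ points each, so each of them has $t-o(t)$ points. Now Lemma~\ref{bounds}.1 yields
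\begin{equation}\label{degrees}
\sum_{x\in J}d(x)\ge t-o(t)\quad\text{for every independent set $J\subseteq R$ of size $r+1$.}
\end{equation}

\medskip
\noindent{\bf Case 1:} $r=1$.

Here $\Delta=o(t)$, so by (\ref{degrees}) every two points of $R$ are joined. By (\ref{sizeR}), $R$ has at least $t+1$ points and is therefore not contained in a line. The de Bruijn--Erd\H os theorem, applied to the sets $L\cap R$ with $L\in\cL$ and $|L\cap R|\ge2$, shows that at least $|R|$ lines meet $R$. The $k-1$ long lines do not meet $R$, so
\begin{equation}\label{caseone}
m\ge|R|+k-1\ge t+k.
\end{equation}

\medskip
\noindent{\bf Case 2:} $r=0$.

By (\ref{degrees}), each point of $R$ has degree at least $t-o(t)$. Two such points would account for at least $2t-o(t)>m$ lines, so $|R|\le1$. Since $n=kt+1$, it follows that $R$ is a single point $z$ and that $L_1,\dots,L_k$ are pairwise disjoint, with exactly $t$ points each. If every $L_i$ had a point of degree one, these points and $z$ would form an independent set of size $k+1$. So for some $i$, each of the $t$ points of $L_i$ lies on a second line. These $t$ lines are distinct, and none is long because the long lines are disjoint. Hence $m\ge t+k$. \qed

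\bigskip
\noindent{\bf Proof of Theorem~\ref{strong}.}
Suppose that all lines have at most $t-1$ points and that $m\le t+k$, so that the argument above applies. Case 2 produces lines of size $t$ and cannot occur. In Case 1 we have $|R|\ge n-(k-1)(t-1)=t+k$, and (\ref{caseone}) gives $m\ge t+2k-1>t+k$, a contradiction. \qed

\bigskip
\noindent{\bf Proof of Tightness for Theorem~\ref{main}.}
Take $k-1$ disjoint lines of size $\lfloor t\rfloor$, and place a linear space on the set $Z$ of remaining points. Among any $k+1$ points, two lie on one of the $k-1$ lines or two lie in $Z$, so this is an $s$-cover. It remains to choose the linear space.

If $t$ is an integer, then $|Z|=t+1$. Use a near pencil, that is, one line of size $t$ and the $t$ pairs containing the remaining point. The cover has $(k-1)+(t+1)=t+k$ lines, each of size at most $t$.

In general $|Z|=t+O(1)$. Let $q$ be the least prime with $q^2\ge|Z|$. By the prime number theorem, $q=(1+o(1))\sqrt t$. Identify $Z$ with a subset of the affine plane $\mathbb F_q^2$, and use those intersections of its lines with $Z$ that have at least two points. They have size at most $q\le t$, and the cover has at most $k-1+q^2+q=(1+o(1))t$ lines. \qed

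\end{document}
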